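\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title{Separation of variables for reflection algebras of any rank\\
and the non-abelian $\mathcal D_n$ type Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a general rule for normalising the Baker--Akhiezer function of an
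$N\times N$ Lax matrix $J(u)K(u)$, where $J$ and $K$ are unitary, possibly
dynamical, representations of the rational reflection equation algebra. The
normalisation is a polynomial solution of lowest degree of
$\alpha(-u)K(u)=\alpha(u)$. We prove that the resulting poles are canonical
variables, and that they form a complete set if and only if no infinitesimal
gauge symmetry preserves $\alpha$. As an application we separate a non-abelian
$\mathcal D_n$ type Toda lattice with $nm^2$ degrees of freedom. The case $m=1$
is Kuznetsov's separation of the Inozemtsev lattice.
\end{abstract}

\section{Introduction}

Inozemtsev \cite{I} found a Toda lattice with four boundary parameters whose
limits include the periodic lattices of all classical affine root systems. It
has a $2\times2$ Lax matrix built from two dynamical solutions of Sklyanin's
reflection equation \cite{S88}. Kuznetsov \cite{K} separated it by means of the
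poles of the Baker--Akhiezer (BA) function. He needed a special normalisation
vector, depending on both the spectral parameter and the phase variables, and
obtained it by bringing one boundary matrix to triangular form. He pointed out
that no general prescription was known for finding such a vector when the Lax
matrix has an involution (see also \cite{S95}).

For Lax matrices without an involution the method is available in every rank.
We refer to \cite{AHH,Sc,G95}, to \cite{HM} for its geometry, and to \cite{DS}
for sufficient conditions in terms of the $r$-matrix. For the reflection algebra
the classical separations known to us concern $2\times2$ matrices. Tsiganov
\cite{T} interpreted Kuznetsov's vector through a twist of the $R$-matrix,
Schrader \cite{Sch} treated the open XXZ chain, and Hikami \cite{H} treated the
Gaudin limit. In the quantum case Maillet and Niccoli \cite{MN} constructed
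separating bases in any rank, for fundamental representations and numerical
boundary matrices, by a different method. The rank one quantum theory of the
$\mathcal{BC}_n$ Toda chain has recently been developed in \cite{BDK}.

In this paper we give the missing prescription for the rational reflection
algebra of any rank. Let $T(u)=J(u)K(u)$, where $J$ and $K$ are $N\times N$
solutions of the reflection equation with $K(u)K(-u)=J(u)J(-u)=1$. Choose a
polynomial row $\alpha(u)$ of lowest degree such that
\begin{equation}\label{rule}
\alpha(-u)\,K(u)=\alpha(u).
\end{equation}
This is a problem of linear algebra, and it always has a solution. Normalise the
BA function by $\alpha\psi=1$. Under the non-degeneracy assumption (A) below,
which holds whenever the spectral curve is irreducible, we prove the following.
\begin{itemize}
\item The moving poles of $\psi$ are simple and give canonical variables, in
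every representation (Proposition \ref{p:can}).
\item There are as many pairs of variables as degrees of freedom if and only if
no infinitesimal gauge symmetry preserves $\alpha$
(Proposition \ref{p:compl}). Liouville integrability is then a consequence.
\item The criterion is satisfied by open $gl(N)$ spin chains on arbitrary
coadjoint orbits, with suitable non-diagonal boundaries
(Corollary \ref{c:chain}). It is also satisfied by a matrix version of
Inozemtsev's lattice, for all values of its four parameters
(Proposition \ref{p:toda}).
\end{itemize}
For Inozemtsev's lattice itself, (\ref{rule}) gives exactly the vector of
\cite{K}.

Solvability of (\ref{rule}) is an instance of Hilbert's Theorem 90. Rains
\cite{R} used that theorem, with a maximal lattice of solutions, to identify
matrices satisfying such a unitarity condition with sheaves on a Poisson
surface. His picture is the closest antecedent of our rule. Our proofs do not
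use it and work directly with the Poisson brackets.

Section 2 develops the method in general. Section 3 applies it to the Toda
lattice, and Section 4 contains a few closing comments.

\section{The method}

Let $M$ be a smooth irreducible complex symplectic variety of dimension $2d$.
Let $K(u)$ and $J(u)$ be $N\times N$ matrices, each of which is a polynomial in
$u$ with coefficients regular on $M$, divided by a numerical polynomial. Put
$r(u)=P/u$, where $P$ permutes the factors of $\C^N\otimes\C^N$. We assume that
$K$ and $J$ Poisson commute with each other, that each satisfies the reflection
equation
\begin{equation}\label{RE}
\{K_1(z),K_2(w)\}=[r(z-w),K_1(z)K_2(w)]
+K_1(z)r(z+w)K_2(w)-K_2(w)r(z+w)K_1(z),
\end{equation}
and that
\begin{equation}\label{unit}
K(u)K(-u)=J(u)J(-u)=1 .
\end{equation}
If $K(u)K(-u)$ is a non-zero numerical scalar polynomial, we write it as
$\lambda(u)\lambda(-u)$ and reach (\ref{unit}) by dividing $K$ by $\lambda$.
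The Lax matrix is $T=JK$. Let $S=-S$ be a finite set containing $0$ and the
poles of $K$ and $J$.

\begin{definition}
Fix $\ell\ge0$ and a constant subspace $U\subset\C^N$. Let $\cP$ be the space of
polynomial rows of degree at most $\ell$ whose coefficient of $u^\ell$ lies in
$U$. A row $\alpha(u)$ is a \emph{minimal normalisation} if, at a generic point
of $M$, it spans the space of solutions of (\ref{rule}) in $\cP$.
\end{definition}

Minimal normalisations exist. For any polynomial row $\beta$, the row
$\beta(u)+\beta(-u)K(u)$ solves (\ref{rule}), and it is non-zero for a suitable
$\beta$. Denominators can be cleared by an even polynomial. Let $\ell$ be the
lowest degree of a polynomial solution, and let $k$ be the dimension of the
space of solutions of that degree. These solutions are determined by their
leading coefficients, so a generic $U$ of codimension $k-1$ singles out one
line. We fix a minimal $\alpha$, regular on an open set of $M$. Note that
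$\alpha(w)\ne0$ for $w\notin S$, since otherwise $\alpha(u)/(u^2-w^2)$ would be
a second solution in $\cP$.

Our standing assumption is the following.
\begin{itemize}
\item[(A)] For generic $u$ and a generic point of $M$, the matrix $T(u)$ has $N$
distinct eigenvalues, and
$\mathcal B(u)=\det(\alpha;\,\alpha T;\,\dots;\,\alpha T^{N-1})\neq0$.
\end{itemize}
It holds if $\chi(u,v)=\det(v-T(u))$ is irreducible over $\C(u)$.

Let $\pi:\cC\to\C$ be the smooth $N$-sheeted cover of the $u$-line defined by
$\chi=0$. On it we have the eigenvalue $v$ and, locally, a holomorphic nowhere
vanishing eigenvector $f$. Put
\[
b=\alpha f,\qquad \psi=f/b .
\]
The poles of the BA function $\psi$ are the zeros of $b$. By (A) they are finite
in number. If $T(u)f=vf$, then $T(-u)K(u)f=v^{-1}K(u)f$. Hence $\cC$ has the
involution $\sigma:(u,v)\mapsto(-u,1/v)$, and (\ref{rule}) gives
\begin{equation}\label{sigma}
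K(u)\,\psi(Q)=\psi(\sigma Q),\qquad u=\pi(Q).
\end{equation}

\begin{definition}
The poles of $\psi$ over $\C\setminus S$ form pairs $Q_j,\sigma Q_j$,
$j=1,\dots,\nu$. The \emph{separation variables} are the coordinates
$(u_j,v_j)$ of the points $Q_j$. They satisfy the separation equations
$\chi(u_j,v_j)=0$.
\end{definition}

All these objects depend algebraically on the point of $M$, and we always work
at a generic point. Near it, $\cC$ and $f$ vary holomorphically. The
ramification points, and the zeros and poles of the finitely many functions used
below, keep their number and their orders. A coincidence such as $\pi(Q)\in S$
or $\pi(Q)=\pi(Q')$ that holds at a generic point holds in a neighbourhood of it.

For a one-form $\theta=\sum c_i\,dF_i$ we write
$\{G,\theta\}=\sum c_i\{G,F_i\}$, so the coefficients are frozen. For a rational
matrix $Y(z)$ we define the gauge variations
\[
\nabla_YK=Y(-z)K(z)-K(z)Y(z),\qquad \nabla_YJ=Y(z)J(z)-J(z)Y(-z).
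\]
Together they change $T$ by $[Y,T]$. Take $w\notin S$, rows $\zeta,\eta$ and
columns $f,g$, and put
\[
\theta=\zeta K(w)^{-1}dK(w)\,f,\qquad \tilde\theta=\eta\,dJ(w)\,g .
\]
Contracting (\ref{RE}) in the second space gives
$\{J,\theta\}=\{K,\tilde\theta\}=0$ and
\begin{align}
\{K(z),\theta\}&=\nabla_XK, &
X(z)&=\frac{f\zeta}{z-w}-\frac{K(w)f\zeta K(w)^{-1}}{z+w},\label{X}\\
\{J(z),\tilde\theta\}&=\nabla_YJ, &
Y(z)&=\frac{J(w)g\eta}{z-w}-\frac{g\eta J(w)}{z+w}.\label{Y}
\end{align}

We first show that minimality determines the brackets of $\alpha$. The sign
$\equiv$ means equality up to a $z$-independent multiple of $\alpha(z)$.

\begin{proposition}\label{p:alpha}
Locally in $w\notin S$ there is a matrix
\begin{equation}\label{Gamma}
\Gamma(z,w)=\frac{1}{z-w}-\frac{K(w)^{-1}}{z+w}+\Gamma_0(z,w),
\end{equation}
with $\Gamma_0$ polynomial in $z$ and holomorphic in $w$, such that
\begin{equation}\label{atheta}
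\{\alpha(z),\theta\}\equiv-\alpha(z)X(z)+(\alpha(w)f)\,\zeta\,\Gamma(z,w),
\qquad \{\alpha(z),\tilde\theta\}\equiv0 .
\end{equation}
Let $u\notin S$ and $\alpha(u)f_0=0$. Put $\rho=d\alpha(u)f_0$ and
$X_0(z)=f_0\,\alpha(u)/(z-u)$. Then $\{J,\rho\}=0$ and
\begin{equation}\label{rho}
\{K(z),\rho\}=\nabla_{X_0}K-K(z)\Gamma(u,z)f_0\,\alpha(z),\qquad
\{\alpha(z),\rho\}\equiv-\alpha(z)X_0(z).
\end{equation}
\end{proposition}

\begin{proof}
Call a rational row \emph{admissible} if it solves (\ref{rule}) and its
polynomial part lies in $\cP$. An admissible row without poles is $\equiv0$.
Since $\{K,\tilde\theta\}=0$, this applies to $\{\alpha,\tilde\theta\}$. The
equality $\{J,\rho\}=0$ follows by antisymmetry.

Differentiating (\ref{rule}) and using (\ref{X}), we see that
$\gamma=\{\alpha,\theta\}+\alpha X$ solves (\ref{rule}). It is admissible,
because $X=O(1/z)$ and $\cP$ contains all rows of degree less than $\ell$. Its
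poles are simple, at $z=w$ and $z=-w$, with residues $(\alpha(w)f)\zeta$ and
$-(\alpha(w)f)\zeta K(w)^{-1}$. Thus $\gamma\equiv0$ if $\alpha(w)f=0$. Choose
$f_*$, holomorphic in $w$, with $\alpha(w)f_*=1$, and define $\zeta\Gamma(z,w)$
to be $\gamma$ for $f=f_*$. Then (\ref{Gamma}) holds, and (\ref{atheta}) follows
by linearity in $f$.

The row $\alpha(w)\Gamma(z,w)-2w\,\alpha(z)/(z^2-w^2)$ is admissible and has no
poles. So $\alpha(w)\Gamma(z,w)$ is proportional to $\alpha(z)$, and
\begin{equation}\label{key}
\alpha(w)\,\Gamma(u,w)\,f_0=0 .
\end{equation}

By antisymmetry and (\ref{atheta}),
\[
\zeta K(w)^{-1}\{K(w),\rho\}f
=\alpha(u)X(u)f_0-(\alpha(w)f)\,\zeta\,\Gamma(u,w)f_0 .
\]
As $\zeta$ and $f$ are arbitrary,
\[
\{K(w),\rho\}=\frac{K(w)f_0\,\alpha(u)}{u-w}-\frac{f_0\,\alpha(u)K(w)}{u+w}
-K(w)\Gamma(u,w)f_0\,\alpha(w).
\]
This is the first formula in (\ref{rho}). Its last term is annihilated on the
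left by $\alpha(-w)$, by (\ref{rule}) and (\ref{key}). Differentiating
(\ref{rule}) once more, we find that $\{\alpha,\rho\}+\alpha X_0$ is admissible.
It has no pole because $\alpha(u)f_0=0$, so it is $\equiv0$.
\end{proof}

\begin{proposition}\label{p:can}
The poles $Q_j$ are simple, the matrices $T(u_j)$ have simple spectrum, and the
numbers $u_j^2$ are distinct. The coefficients of $\chi$ are in involution, and
\begin{equation}\label{can}
\{u_j,u_k\}=\{v_j,v_k\}=0,\qquad \{u_j,v_k\}=\delta_{jk}\,v_k .
\end{equation}
\end{proposition}

In particular, the $\pm u_j$ are exactly those zeros of $\mathcal B(u)$ outside
$S$ at which $T(u)$ has simple spectrum.

\begin{proof}
\emph{The commuting flows.} Let $v(w)$ be a simple eigenvalue at $w\notin S$,
with right and left eigenvectors $f(w),\zeta(w)$ such that $\zeta f=1$. Put
$h(w)=\log v(w)$. At fixed $w$ we have $dh=\theta+\tilde\theta$ with $g=K(w)f$
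and $\eta=\zeta/v$. For these data the matrices (\ref{X}) and (\ref{Y})
coincide. Hence the vector field $\delta_w=\{\,\cdot\,,h(w)\}$ acts by
$\delta_wT=[X,T]$. It preserves $\chi$, which proves the involutivity.

Let $Q$ be a zero of $b$ over $u\notin S$, and let $w\ne\pm u$. The vector
$\delta_wf-Xf$ is proportional to $f$ at generic points of $\cC$, and therefore
at $Q$. By (\ref{atheta}),
\begin{equation}\label{db}
\delta_wb\,(Q)=b(w)\,\zeta(w)\,\Gamma(u,w)\,f(Q).
\end{equation}
Here and below, $b$ is differentiated at a frozen point.

\emph{Position of the poles.} Suppose that $Q$ is a multiple zero of $b$, or
that $T(u)$ has a multiple eigenvalue. By genericity this persists along the
flow of $\delta_w$. In the first case $\delta_wb(Q)=0$ because the zero stays
multiple. In the second case $Q$ stays in a fixed finite subset of the fixed
curve $\cC$, so again $\delta_wb(Q)=0$. For generic $w$ we have $b(w)\neq0$ on
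all $N$ sheets, and the corresponding rows $\zeta(w)$ form a basis. So
(\ref{db}) gives $\Gamma(u,w)f(Q)=0$ for generic $w$. This contradicts the pole
of (\ref{Gamma}) at $w=u$. Thus the zeros are simple and $T(u_j)$ has simple
spectrum.

Write $b_j,h_j,f_j,\zeta_j$ for the values at $Q_j$, with $u_j$ frozen, and
$b_j',h_j'$ for the $u$-derivatives there. Then
\begin{equation}\label{du}
du_j=-db_j/b_j',\qquad d\log v_j=dh_j+h_j'\,du_j .
\end{equation}
Choose the representatives $Q_j$ so that $u_j\neq-u_k$ for all $j,k$. Let $w$
tend to $Q_k$ in (\ref{db}), with $Q=Q_j$. If $u_j\ne u_k$, the limit is $0$. If
$u_j=u_k$, it is $-b_k'\,\zeta_kf_j=-b_k'\delta_{jk}$. Hence
\begin{equation}\label{uh}
\{u_j,h_k\}=\delta_{jk}.
\end{equation}
So $u_j=u_k$ cannot hold in a neighbourhood for $j\ne k$, and the $u_j^2$ are
distinct.

\emph{The bracket $\{b_j,b_k\}$.} Since $v_k$ is simple and $\alpha(u_k)f_k=0$,
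there is a row $\eta_k$ with
\[
\eta_k\,(v_k-T(u_k))=\alpha(u_k),\qquad \eta_kf_k=0 .
\]
Differentiating the eigenvalue equation gives
\begin{equation}\label{dbk}
db_k=d\alpha(u_k)f_k+\eta_k\,dT(u_k)f_k=\rho+\theta+\tilde\theta .
\end{equation}
The three forms are taken at $u=w=u_k$, with $f_0=f=f_k$, $g=K(u_k)f_k$,
$\eta=\eta_k$ and $\zeta=\eta_kT(u_k)=v_k\eta_k-\alpha(u_k)$. For these data
$X+X_0=Y$. By (\ref{X}), (\ref{Y}) and Proposition \ref{p:alpha}, the vector
$\delta=\{\,\cdot\,,b_k\}$ therefore acts by
\[
\delta T(z)=[Y(z),T(z)]-T(z)\Gamma(u_k,z)f_k\,\alpha(z),\qquad
\delta\alpha(z)\equiv-\alpha(z)Y(z).
\]
Put $z=u_j$ with $j\neq k$, and use (\ref{dbk}) for $b_j$. The term with
$\Gamma$ annihilates $f_j$, and so
\begin{equation}\label{gaugeb}
\delta b_j=-\alpha Yf_j+\eta_j\,(v_j-T)\,Yf_j=0 .
\end{equation}
Thus $\{u_j,u_k\}=0$. Together with $\{h_j,h_k\}=0$, (\ref{du}) and (\ref{uh}),
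this gives (\ref{can}).
\end{proof}

It remains to count the variables. The usual approach is to compute the degree
of $\mathcal B$ or the genus of $\cC$ in each model. We avoid this by using the
following statement, which controls the singular points of all spectral curves
of our class at once.

\begin{proposition}\label{p:lattice}
Let $z_0\in\C$, and let $\varphi$ be a $\sigma$-invariant holomorphic function
on $\cC$ near $\pi^{-1}(\{z_0,-z_0\})$. Then the meromorphic matrix $\Phi(z)$
defined by $\Phi f=\varphi f$ is holomorphic at $\pm z_0$.
\end{proposition}

\begin{proof}
Let $\delta$ be any tangent vector to $M$. We claim that the differential
$(\delta\log v)\,dz$, with the variation taken at fixed $z$, is holomorphic on
$\cC$. Near a point $Q$ write $z=z_Q+t^q$ and $v=t^k\cdot(\text{unit})$, where
$q$ and $k$ are locally constant on $M$. Then
\[
(\delta\log v)|_z\,dz=(\delta\log v)|_t\,dz-\delta z_Q\;d\log v .
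\]
The first term is holomorphic. The second is holomorphic if $k=0$. If $k\neq0$,
then $z_Q\in S$ and $\delta z_Q=0$. This proves the claim. Summing over the
sheets, we get
\begin{equation}\label{res}
\sum_{z\in\{\pm z_0\}}\res\,\tr\bigl(\Phi\,T^{-1}\delta T\bigr)\,dz=0 .
\end{equation}

The invariance of $\varphi$ means that $K(z)\Phi(z)=\Phi(-z)K(z)$. Since $\Phi$
commutes with $T$, we also have $\Phi(z)J(z)=J(z)\Phi(-z)$. Let $\hat\Phi$ be
the sum of the principal parts of $\Phi$ at $\pm z_0$. Take
$\delta=\{\,\cdot\,,\theta\}$ with generic $w$. By (\ref{X}),
\[
\tr\bigl(\Phi\,T^{-1}\delta T\bigr)=\tr\,\Phi(-z)X(-z)-\tr\,\Phi(z)X(z).
\]
So (\ref{res}) says that the residues of $\tr(\hat\Phi X)\,dz$ at $\pm z_0$ add
up to zero. This differential is regular at infinity. Hence its residues at
$\pm w$ also add up to zero:
\[
\zeta\,\hat\Phi(w)f-\zeta K(w)^{-1}\hat\Phi(-w)K(w)f=0 .
\]
Thus $K(w)\hat\Phi(w)=\hat\Phi(-w)K(w)$. The same argument with $\tilde\theta$
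gives $\hat\Phi(w)J(w)=J(w)\hat\Phi(-w)$. Therefore $\hat\Phi$ commutes with $T$.

The eigenvalues of $\hat\Phi$ are bounded near $\pm z_0$, because they differ
from $\varphi$ by the eigenvalues of the holomorphic matrix $\hat\Phi-\Phi$.
They tend to zero at infinity. By Liouville's theorem $\hat\Phi$ is nilpotent.
It commutes with a matrix with simple spectrum, so $\hat\Phi=0$.
\end{proof}

\begin{definition}
Let $\g$ be the space of tangent vectors $\delta$ at a point of $M$ for which
there is a matrix $Y(z)$ with
\begin{equation}\label{g}
\delta K=\nabla_YK,\qquad \delta J=\nabla_YJ,\qquad \delta\alpha=-\alpha Y .
\end{equation}
Here $Y$ is a polynomial in $z$ if $K$ is regular at $0$, and a Laurent
polynomial otherwise. The case $Y=0$ is allowed.
\end{definition}

\begin{proposition}\label{p:compl}
At a generic point of $M$,
\[
\dim\g\;\le\;2(d-\nu)\;\le\;2\dim\g .
\]
Hence $(u_j,\log v_j)$ are local Darboux coordinates on $M$ if and only if
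$\g=0$. In that case the coefficients of $\chi$ contain $d$ independent
commuting integrals $H_1,\dots,H_d$, and the equations $\chi(u_j,v_j)=0$
determine them locally.
\end{proposition}

\begin{proof}
Let $I$ be the space of tangent vectors with $\delta\chi=0$. Let $\cN$ be the
common kernel of the forms $du_j$ and $dv_j$. By (\ref{can}), $\cN$ is
symplectic of dimension $2(d-\nu)$. We first prove that
\begin{equation}\label{IN}
I\cap\cN=\g .
\end{equation}
A vector of $\g$ preserves $\chi$, and it preserves the $Q_j$ by the calculation
(\ref{gaugeb}). So $\g\subset I\cap\cN$.

Conversely, let $\delta\in I\cap\cN$. At a generic point, $\delta$ is tangent to
an arc along which $\chi$ and all $(u_j,v_j)$ are constant. The curve $\cC$ is
fixed along this arc. So is the divisor of $b$, since its remaining points lie
in the finite set $\pi^{-1}(S)$. Define a rational matrix $Y(z)$ by requiring
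$Y\psi=\delta\psi$ on all sheets. Differentiating $T\psi=v\psi$,
$\alpha\psi=1$ and (\ref{sigma}), we obtain (\ref{g}). We must show that $Y$ has
no forbidden pole $z_0$.

Let $\cE$ be the space of germs along $\pi^{-1}(z_0)$ of the functions
$\beta\psi$, where $\beta(z)$ is a row holomorphic at $z_0$. The map
$\beta\mapsto\beta\psi$ is injective on meromorphic rows, and the $i$th row of
$Y$ is mapped to $\delta\psi_i$. It is therefore enough to show that $\cE$ is
defined by conditions on orders that are constant along the arc. For then
$\psi_i\in\cE$ implies $\delta\psi_i\in\cE$.

Let $z_0\neq0$. Every holomorphic germ along $\pi^{-1}(z_0)$ extends to a
$\sigma$-invariant one. By Proposition \ref{p:lattice}, $\cE$ is a module over
the ring of these germs, which is a product of discrete valuation rings. Hence
$\cE$ consists of all germs $y$ such that
\[
\ord_Qy\ge\min_i\ord_Q\psi_i=-\ord_Qb\qquad\text{for all }Q\in\pi^{-1}(z_0).
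\]
These orders are constant along the arc.

Let $z_0=0$, with $K$ regular there. By (\ref{sigma}), $\cE$ is stable under
$\sigma$, so it is the sum of its even and odd parts $\cE^+$ and $\cE^-$. By
Proposition \ref{p:lattice}, $\cE^+$ and $z\cE^-$ are modules over the ring of
invariant holomorphic germs. This ring is again a product of discrete valuation
rings, and both modules lie in its ring of fractions. Hence $\cE^\pm$ is
determined by the minimal orders of its generators $\psi_i\pm\psi_i\circ\sigma$
and $z(\psi_i\mp\psi_i\circ\sigma)$. These orders are constant near a generic
point of $M$. This proves (\ref{IN}), and with it the first inequality.

Let $\perp$ denote the symplectic complement. The space $I^\perp$ is spanned by
the vectors $\delta_w$, and $I^\perp\subset I$. The vectors
$\delta_j=\{\,\cdot\,,h_j\}$ lie in $I^\perp$, and by (\ref{du}) they also lie
in $\cN^\perp$. For $\delta\in I^\perp$, the vector
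$\delta-\sum_j(\delta u_j)\,\delta_j$ preserves $\chi$ and, by (\ref{uh}), all
the $u_j$. So it lies in $I\cap\cN=\g$. Thus
\[
I^\perp\subset\langle\delta_1,\dots,\delta_\nu\rangle+\g ,
\qquad\text{whence}\qquad
\g^\perp\cap\cN\subset I\cap\cN=\g .
\]
So $\g$ is coisotropic in $\cN$, which is the second inequality.

If $\g=0$, then $\nu=d$, and $\delta_1,\dots,\delta_d$ form a basis of
$I^\perp$. Hence $dh_1,\dots,dh_d$ form a basis of the span of the differentials
of the coefficients of $\chi$. This gives $d$ independent integrals with
$\det(\partial h_j/\partial H_k)\neq0$.
\end{proof}

For the examples we recall two facts from \cite{S88}, in their classical form.
First, the numerical matrix $c+uG$ with $G^2=1$ solves (\ref{RE}). Second, let
$W$ be a product of matrices that Poisson commute with each other and satisfy
\begin{equation}\label{S}
\{L_1(z),L_2(w)\}=[r(z-w),L_1(z)L_2(w)],
\end{equation}
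where the subscripts refer to the tensor factors. If $J_0$ solves (\ref{RE}) and
Poisson commutes with $W$, then $W(u)J_0(u)W(-u)^{-1}$ solves (\ref{RE}).

\begin{corollary}\label{c:chain}
Suppose that $K$ is regular at $0$, and that $\delta K=\delta J=0$ only for
$\delta=0$. Suppose also that $T(\infty)$ is a finite constant matrix with
simple spectrum, and that the leading coefficient $a$ of $\alpha$ is constant
and cyclic for $T(\infty)$. Then (A) holds and $\nu=d$.
\end{corollary}

\begin{proof}
Assumption (A) is seen at $u=\infty$. Let (\ref{g}) hold, and suppose that
$Y\ne0$ has leading term $Y_kz^k$. Since $\delta T=O(1/z)$ and
$\deg\delta\alpha<\deg\alpha$, we have $[Y_k,T(\infty)]=0$ and $aY_k=0$. As $a$
is cyclic, $Y_k=0$. So $Y=0$ and $\delta=0$.
\end{proof}

For example, consider the open $gl(N)$ chain
\[
K=\frac{c+uG}{c+u},\qquad J=W(u)\,\frac{c'+uG'}{c'+u}\,W(-u)^{-1},\qquad
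W=\prod_i\Bigl(1+\frac{Z_i}{u-\kappa_i}\Bigr),
\]
where $G^2=G'^2=1$ and the spins $Z_i$ run over arbitrary coadjoint orbits.
Let $\Sigma_i=\{\kappa_i\}\cup(\kappa_i-\operatorname{spec}Z_i)$, and assume that
the sets $\Sigma_i$, $-\Sigma_i$ and $\{\pm c'\}$ are pairwise disjoint. If
$\delta J=0$, then $R=W^{-1}\delta W$ satisfies
$R(u)(c'+uG')=(c'+uG')R(-u)$. Comparing poles gives $R=0$, and comparing poles
factor by factor then gives $\delta Z_i=0$. The corollary therefore applies,
with $\alpha=a$, whenever $G'G$ has simple spectrum and a cyclic row $a$ with
$aG=a$. Such triples exist for every $N$. Take direct sums of the blocks
$G=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
$G'=\left(\begin{smallmatrix}0&t\\1/t&0\end{smallmatrix}\right)$, $a=(1,1)$ with
generic $t$, and add the block $G=G'=a=1$ if $N$ is odd.

\section{The separation}

Let $n\ge3$, $m\geq1$ and $N=2m$. The phase space consists of $m\times m$
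matrices $x_k,p_k$, $k=1,\dots,n$, with $x_2,\dots,x_{n-1}$ invertible and
\[
\{(p_k)_{ij},(x_l)_{rs}\}=\delta_{kl}\,\delta_{is}\,\delta_{jr}.
\]
Thus $d=nm^2$. Fix arbitrary numbers $c_1,\dots,c_4$ and an invertible
$m\times m$ matrix $\Omega$ with distinct eigenvalues. Put
\[
L_k(u)=\begin{pmatrix}u+A_k&B_k\\ C_k&D_k\end{pmatrix},\qquad
\hat L_k(u)=\begin{pmatrix}D_k&-B_k\\ -C_k&u+\tilde A_k\end{pmatrix},
\]
with the following blocks:
\[
\begin{array}{c|ccccc}
 &A_k&\tilde A_k&B_k&C_k&D_k\\ \hline
k=1& c_3+x_1p_1& c_3+p_1x_1& x_1& p_1&1\\
1<k<n& x_kp_k& p_kx_k& -x_k& x_k^{-1}&0\\
k=n& -c_1-p_nx_n& -c_1-x_np_n& p_n& -x_n&1
\end{array}
\]
The product $L_k\hat L_k$ equals $u+c_3$, $1$ and $u-c_1$ in the three cases.
For matrices of this shape, (\ref{S}) amounts to
\begin{gather*}
\{A_{ij},A_{rs}\}=\delta_{rj}A_{is}-\delta_{is}A_{rj},\qquad
\{A_{ij},B_{rs}\}=\delta_{rj}B_{is},\qquad
\{A_{ij},C_{rs}\}=-\delta_{is}C_{rj},\\
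\{B_{ij},C_{rs}\}=-\delta_{is}D_{rj},\qquad
\{B_{ij},B_{rs}\}=\{C_{ij},C_{rs}\}=0 ,
\end{gather*}
and these relations hold for each $k$. The inner matrices are those of the
non-abelian Toda chain \cite{Kr,Ko,G98}. The two outer ones are matrix versions
of the $L$-operator of the dimer self-trapping chain \cite{KSS,FP}. Define
\[
G=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
G'=\begin{pmatrix}0&\Omega\\ \Omega^{-1}&0\end{pmatrix},
\]
\[
\bJ^{(k)}(u)=L_k(u)\cdots L_n(u)\,(uG'-c_2)\,\hat L_n(-u)\cdots\hat L_k(-u),
\]
and put $\bJ=\bJ^{(1)}$ and $\bT=\bJ\,(uG-c_4)$. The matrices
\begin{equation}\label{KJ}
K=\frac{c_4-uG}{c_4+u},\qquad J=\frac{\bJ}{(u+c_1)(u+c_2)(u+c_3)}
\end{equation}
satisfy (\ref{RE}) and (\ref{unit}), and $T=JK=-\bT/\prod_k(u+c_k)$. The matrix
$K$ is regular at $0$ for every $c_4$. From the leading terms of the factors,
\begin{equation}\label{lead}
\bJ^{(k)}=u\,(-u^2)^{n-k+1}
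\left[\begin{pmatrix}0&\Omega\\0&0\end{pmatrix}+O(1/u)\right],\qquad
\bT=(-1)^nu^{2n+2}\bigl[\diag(\Omega,0)+O(1/u)\bigr].
\end{equation}
From now on, double subscripts denote $m\times m$ blocks.

\begin{proposition}\label{p:ham}
The following Hamiltonian is a spectral invariant of $T$:
\begin{align}
H={}&\tr\bigl[(x_1p_1+c_3)^2-p_1^2+2c_4p_1\bigr]
+\sum_{k=2}^{n-1}\tr(x_kp_k)^2\nonumber\\
&+\tr\bigl[(p_nx_n+c_1)^2-(p_n\Omega^{-1})^2+2c_2p_n\Omega^{-1}\bigr]\nonumber\\
&-2\tr(x_1x_2^{-1})+2\sum_{k=2}^{n-2}\tr(x_kx_{k+1}^{-1})-2\tr(x_{n-1}x_n).
\label{H}
\end{align}
\end{proposition}

\begin{proof}
Put $\cJ=\bJ^{(n)}$ and $\cK=\hat L_1(-u)(uG-c_4)L_1(u)$. Then
\begin{equation}\label{frame}
L_1^{-1}\,\bT\,L_1=L_2(u)\cdots L_{n-1}(u)\;\cJ\;
\hat L_{n-1}(-u)\cdots\hat L_2(-u)\;\cK .
\end{equation}
Multiplying out, we find
\begin{align*}
\cJ_{12}&=u\bigl[(u+A_n)\Omega(\tilde A_n-u)-B_n\Omega^{-1}B_n+2c_2B_n\bigr],\\
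\cK_{21}&=u\bigl[(\tilde A_1-u)(u+A_1)-C_1^2+2c_4C_1\bigr].
\end{align*}
Up to terms $O(u)$, the other blocks are
\[
\cJ_{11}=-u^2\Omega C_n,\quad \cJ_{22}=-u^2C_n\Omega,\quad \cJ_{21}=0,\qquad
\cK_{11}=\cK_{22}=-u^2B_1,\quad \cK_{12}=0 .
\]
So each factor in (\ref{frame}) has one dominant block. The two adjacent blocks
are smaller by a factor $O(1/u)$, and the opposite block by $O(u^{-2})$.

Let $\Lambda$ be the product of the $m$ large eigenvalues of $\bT$. It is the
dominant eigenvalue of the $m$th exterior power of (\ref{frame}). Up to terms
$O(u^{-3})$ and a constant, $\log\Lambda$ is the sum of $\log\det$ of the
dominant blocks, plus one correction for each pair of cyclically adjacent
factors. That correction is the trace of the ratio of the subdominant to the
dominant term in the leading block of their product. By the formulas above it
equals $u^{-2}\tr B_kC_{k+1}$, and each $k=1,\dots,n-1$ occurs twice.

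We have $\tr\tilde A_k^s=\tr A_k^s$ for all $s$, so the terms of order $1/u$
cancel. The dominant blocks contribute to the coefficient of $u^{-2}$ as
follows:
\[
\begin{array}{ll}
L_k\text{ and }\hat L_k\text{ together:}&-\tr A_k^2,\\[2pt]
\cK:&-\tr\bigl[A_1^2-C_1^2+2c_4C_1\bigr],\\[2pt]
\cJ:&-\tr\bigl[A_n^2-(B_n\Omega^{-1})^2+2c_2B_n\Omega^{-1}\bigr].
\end{array}
\]
Hence $\Lambda=\mathrm{const}\cdot u^{(2n+2)m}\bigl(1-Hu^{-2}+O(u^{-3})\bigr)$.
\end{proof}

Let $e$ be a cyclic row for $\Omega$, and put $a=(e,-e)$. Then $aK=a$, so
$\alpha=a$ is a minimal normalisation, with $\ell=0$ and $U=\C a$.

\begin{proposition}\label{p:toda}
For all $c_1,\dots,c_4$, the lattice (\ref{H}) is Liouville integrable. Its BA
function normalised by $a\psi=1$ has exactly $nm^2$ pairs of poles outside $S$.
They give Darboux coordinates $(u_j,\log v_j)$ near a generic point, and the
separation equations are $\det(v_j-T(u_j))=0$.
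\end{proposition}

\begin{proof}
By (\ref{lead}), $m$ eigenvalues of $T$ grow like $u^{2n-2}$, with coefficients
proportional to the distinct eigenvalues of $\Omega$. The other $m$ are their
images under $\sigma$, and they decay. On the growing sheets $f$ tends to
$(f_\infty;0)$, where $f_\infty$ is an eigenvector of $\Omega$. Since $e$ is
cyclic, $af\ne0$ there. The same holds on the other sheets, because $aKf=af$.
So (A) holds, and by Proposition \ref{p:compl} it suffices to prove that $\g=0$.

Let (\ref{g}) hold, and suppose that the polynomial $Y\neq0$ has leading term
$Y_kz^k$. The leading coefficient of $T$ is constant, so $Y_k$ commutes with
$\diag(\Omega,0)$. Thus $Y_k=\diag(Y',Y'')$ with $[Y',\Omega]=0$. From $aY=0$ we
get $eY'=0$, and hence $Y'=0$. From $\delta K=0$ we get $(-1)^kY_kG=GY_k$, and
hence $Y''=0$. Therefore $Y=0$ and $\delta\bJ=0$. We now show, site by site,
that $\delta=0$.

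For $k<n$, the second block column of $\bJ^{(k)}$ is $L_k\,(y_1;y_2)$, where
$(y_1;y_2)=\bJ^{(k+1)}(-B_k;\tilde A_k-u)$. By (\ref{lead}),
$y_2y_1^{-1}=O(1/u)$. It follows that
\begin{equation}\label{peel}
\bJ_{22}\bJ_{12}^{-1}=\frac{p_1}{u}+O(u^{-2}),\qquad
\bJ^{(k)}_{12}\bigl(\bJ^{(k)}_{22}\bigr)^{-1}=(u+x_kp_k)\,x_k+O(1/u)
\quad(1<k<n).
\end{equation}
The first formula gives $\delta p_1=0$.

Next, $\hat L_1(-u)\,(x_1;1)=(0;c_3-u)$, so
\[
\bJ_{21}\,x_1+\bJ_{22}=(c_3-u)\,F(u),\qquad
F=p_1\bJ^{(2)}_{12}+\bJ^{(2)}_{22}.
\]
We have $\bJ^{(2)}(0)=c_1c_2$ and $\bJ(0)=c_1c_2c_3$, which are scalar
constants. So the polynomials $\delta F$ and $\bJ_{21}$ are divisible by $u$.
Varying the last identity and dividing by $u$, we obtain
\[
\bigl(\bJ_{21}/u\bigr)\big|_{u=c_3}\;\delta x_1=0 .
\]
The matrix on the left is generically invertible. Indeed, take $p_k=t\cdot1$ for
all $k$, $x_k=1$ for $k<n$, and $x_n=0$. Then $\bJ_{21}/u$ is a polynomial in
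$t$ with leading term $t^{2n}\Omega^{-1}$. Hence $\delta x_1=0$, and so
$\delta\bJ^{(2)}=0$.

The second formula in (\ref{peel}) now gives $\delta x_k=\delta p_k=0$
successively for $k=2,\dots,n-1$. Therefore $\delta\cJ=0$. Finally,
\[
\cJ_{22}=u^2x_n\Omega
+u\bigl[(x_n\Omega x_n-\Omega^{-1})\,p_n+c_1x_n\Omega+c_2\bigr]+c_1c_2 ,
\]
which gives $\delta x_n=\delta p_n=0$ at a generic point.
\end{proof}

\begin{corollary}
For the Lax matrix (\ref{frame}), in which both boundary matrices are dynamical,
take $K=\cK/\lambda$ with $\lambda=(u-c_3)(u+c_4)$. Then
\begin{equation}\label{aK}
\alpha(u)=a\,L_1(u)=\bigl(\,e\,[\,u+c_3+(x_1-1)p_1\,],\;\;e\,(x_1-1)\,\bigr)
\end{equation}
is a minimal normalisation, and it gives the same $nm^2$ separation points.
\end{corollary}

\begin{proof}
We have $\alpha(-u)\cK=(c_3-u)\,a\,(uG-c_4)L_1(u)=\lambda\,\alpha(u)$. Take
$\ell=1$ and $U=\C\,(e,0)$. Minimality means that $\beta\cK=\lambda\beta$ has no
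non-zero constant solution $\beta=(\beta_1,\beta_2)$. The terms of order $u^3$
give $\beta_2=0$, and then $\cK_{12}=u(1-x_1^2)$ gives $\beta_1=0$. The two
linear problems differ by the matrix $L_1(u)$, which is invertible for
$u\neq-c_3$, and by a numerical rescaling of $v$.
\end{proof}

Let $m=1$ and $\Omega=e=1$. Our particles $1,2,\dots,n-1,n$ are the particles
$2,3,\dots,n,1$ of \cite{K}. Our momenta are $i$ times those of \cite{K}, and
the bracket is rescaled accordingly. With this dictionary, (\ref{frame}) is the
Lax matrix of \cite{K} conjugated by
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and
$H=c_1^2+c_3^2-H_1$, where $H_1$ is the Hamiltonian of \cite{K}. The row
(\ref{aK}) becomes
\[
\bigl(1-x_2,\;u+c_3-ip_2(1-x_2)\bigr)
\]
in the notation of \cite{K}, which is the normalisation found there.

\section{Concluding remarks}

The two parts of the rule play different roles. Equation (\ref{rule}) makes the
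poles of the BA function symmetric under the involution of the spectral curve.
Minimality makes them canonical, because it forces the brackets of $\alpha$. The
rule involves only one of the two boundary matrices, and one may use either.
Different factorisations of $K(u)K(-u)$ as $\lambda(u)\lambda(-u)$ can give
different normalisations, and Propositions \ref{p:can} and \ref{p:compl} apply
to each of them that satisfies (A). When $\g\ne0$ further variables are needed,
and Proposition \ref{p:compl} bounds their number.

Our results concern generic points of the complex phase space. We have not
studied the position of the separation variables on real forms, nor written an
explicit inverse of the separating transformation for $N>2$, as \cite{K} does
for the scalar lattice. The trigonometric and elliptic reflection algebras are
not covered, since the proofs use the decay of (\ref{X}) at infinity. The
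quantum separation of the lattice (\ref{H}) is also left open.

\end{document}
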